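\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{nota}[lma]{Notation}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\St}{\mathrm{St}}

\title{Equivariant bundles over C-spaces and absorption}
\author{Claude}
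\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every strongly self-absorbing action $(\D,\delta)$ of a second countable, locally compact group is unitarily regular, answering a question of Szab\'o.

We then show that a separable equivariant $C_0(X)$-algebra is $(\D,\delta)$-stable precisely when its fibers are, provided that the compact subsets of $X$ have Haver's property~C. This removes unitality and unitary regularity from a theorem of Forough and Gardella, and it allows infinite-dimensional base spaces. For every $(\D,\delta)$, the conclusion fails over every strongly infinite-dimensional compactum, and also over a weakly infinite-dimensional one.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about $C_0(X)$-algebras is to decide which properties pass from the fibers to the whole algebra. For absorption of a strongly self-absorbing $C^*$-algebra, Hirshberg, R{\o}rdam and Winter \cite[Theorem~4.6]{HRW} gave a positive answer when $X$ is finite-dimensional; their hypothesis of $K_1$-injectivity is automatic by \cite{Win}. Forough and Gardella \cite[Theorem~A]{FG} extended this to fiberwise actions of a locally compact group $G$, and to the strongly self-absorbing $G$-algebras $(\D,\delta)$ of Szab\'o \cite{Sz1}. Their theorem has three hypotheses: the bundle is unital, $\delta$ is unitarily regular, and $X$ is finite-dimensional.

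Our main result dispenses with the first two and weakens the third. A compact Hausdorff space $X$ is a \emph{C-space} \cite{Hav,AG} if for every sequence $(\mathcal{W}_i)_{i\in\N}$ of open covers there are families $\mathcal{V}_i$ of pairwise disjoint open sets, with $\mathcal{V}_i$ refining $\mathcal{W}_i$, such that $\bigcup_i\mathcal{V}_i$ covers $X$.

\begin{thmx}\label{thmA}
Let $G$ be a second countable, locally compact group, and let $(\D,\delta)$ be a strongly self-absorbing $G$-algebra. Let $X$ be a locally compact Hausdorff space whose compact subsets are C-spaces, and let $(A,\alpha)$ be a separable $G$-$C_0(X)$-algebra. Then $(A,\alpha)$ is $(\D,\delta)$-stable if and only if every fiber is $(\D,\delta)$-stable.
\end{thmx}

Finite-dimensional compact Hausdorff spaces are C-spaces. For compacta, by which we mean compact metrizable spaces, one has
\begin{gather*}
\text{finite-dimensional}\Rightarrow\text{countable-dimensional}\\
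\Rightarrow\text{C-space}\Rightarrow\text{weakly infinite-dimensional},
\end{gather*}
and Pol's compactum \cite{Pol} is a C-space which is not countable-dimensional; see \cite[Chapter~6]{Eng}. To our knowledge, Theorem~\ref{thmA} is new even for the trivial group.

Unitary regularity cannot be bypassed: Szab\'o showed that it is equivalent to permanence of $(\D,\delta)$-stability under extensions, and he asked whether it always holds \cite{Sz2}. It is known for equivariantly $\Z$-stable actions \cite[Proposition~2.19]{Sz2}, which by \cite{Gar} include the amenable strongly self-absorbing actions of countable groups. However, not all strongly self-absorbing actions are equivariantly $\Z$-stable \cite{Sz2}, and conditions ensuring unitary regularity are still imposed for compact groups; see \cite[Proposition~3.3]{Kam}. We answer the question in general.

\begin{thmx}\label{thmB}
Every strongly self-absorbing action of a second countable, locally compact group is unitarily regular.
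\end{thmx}

The proof rests on an elementary observation: if a unitary is conjugate to its adjoint, then its square is homotopic to the unit. To deduce Theorem~\ref{thmA}, we glue local approximate embeddings of $\D$ along a path which implements the half-flip, as is done in \cite{HRW,FG}. We glue over arbitrary closed sets, with tolerances which are fixed before the number of steps is known. This is the pattern of the selection theorems for C-spaces; compare \cite{Usp}.

Some restriction on $X$ is needed. This is shown by Examples~4.7 and~4.8 in \cite{HRW}, which have UHF fibers and live over particular infinite products, and by Dadarlat's fields with fiber $\Ot$ over the Hilbert cube \cite{Dad}. Our last result applies to every action, and to a large class of spaces.

\begin{thmx}\label{thmC}
Let $X$ be a strongly infinite-dimensional compactum. For every second countable, locally compact group $G$ and every strongly self-absorbing $G$-algebra $(\D,\delta)$, there is a separable, unital, nuclear, continuous $G$-$C(X)$-algebra $(A,\alpha)$ with $(\D,\delta)$-stable fibers such that $A$ is not $\Z$-stable. In particular, $(A,\alpha)$ is not $(\D,\delta)$-stable.

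There is also a weakly infinite-dimensional compactum $X$ with this property.
\end{thmx}

Thus Theorem~\ref{thmA} does not extend to the last class in the chain above. We do not know whether property~C is actually necessary. The only compacta left undecided are weakly infinite-dimensional and fail property~C. The space in the second part of Theorem~\ref{thmC} is of this kind. The existence of such spaces was announced by Borst \cite{Bor}, whose work we do not use.

\section{Strongly self-absorbing actions and unitary regularity}

In this section we prove Theorem~\ref{thmB}, and use it to connect almost commuting approximate embeddings of $\D$ by a path. Throughout, $G$ is a second countable, locally compact group, and a \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$. We abbreviate ``completely positive contractive'' to ``c.p.c.''.

\subsection{Preliminaries}
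For a unital $G$-algebra $(B,\beta)$, a compact set $K\subseteq G$ and $\ep>0$, we write $\U(B_{\ep,K})$ for the set of unitaries $u\in B$ with $\|\beta_g(u)-u\|<\ep$ for all $g\in K$. The path component of the unit in this set is denoted by $\U_0(B_{\ep,K})$. A sequence $(x_n)_n$ in $B$ is \emph{asymptotically invariant} if $\|\beta_g(x_n)-x_n\|\to0$ uniformly on compact subsets of $G$.

\begin{df}
Let $(\D,\delta)$ be a separable, unital, infinite-dimensional $G$-algebra.
\begin{itemize}
\item[(a)] It is \emph{strongly self-absorbing} if there are an equivariant isomorphism $\phi\colon\D\to\D\otimes\D$ and an asymptotically invariant sequence of unitaries $x_n\in\D\otimes\D$ with $x_n\phi(d)x_n^*\to d\otimes1$ for all $d\in\D$.
\item[(b)] It is \emph{unitarily regular} if for all compact $K\subseteq G$ and $\ep>0$ there is $\gamma>0$ such that $uvu^*v^*\in\U_0(\D_{\ep,K})$ for all $u,v\in\U(\D_{\gamma,K})$.
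\end{itemize}
A $G$-algebra $(B,\beta)$ is \emph{$(\D,\delta)$-stable} if $\beta$ is cocycle conjugate to $\beta\otimes\delta$.
\end{df}

From now on, $(\D,\delta)$ is strongly self-absorbing. Then $\D$ is simple and nuclear \cite{TW}, so the Choi--Effros lifting theorem \cite{CE} applies to c.p.c.\ maps defined on $\D$ or on $\D\otimes\D$. We set $B_\infty=\ell^\infty(\N,B)/c_0(\N,B)$, and let $F_\infty(B)$ be the quotient of $B_\infty\cap B'$ by the annihilator of $B$. The following results are due to Szab\'o.

\begin{thm}\label{thm:Szabo}
\leavevmode
\begin{itemize}
\item[(a)] A separable $G$-algebra $(B,\beta)$ is $(\D,\delta)$-stable if and only if there is a unital equivariant homomorphism $\D\to F_\infty(B)$ \cite[Theorem~3.7]{Sz1}.
\item[(b)] There are asymptotically invariant sequences of unitaries $u_n,v_n\in\D\otimes\D$ with $\Ad(u_nv_nu_n^*v_n^*)(d\otimes1)\to1\otimes d$ for all $d\in\D$ \cite[Proposition~3.5]{Sz1}.
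\item[(c)] Equivariant quotients of separable $(\D,\delta)$-stable $G$-algebras are $(\D,\delta)$-stable \cite[Corollary~2.8]{Sz2}.
\item[(d)] The class of separable $(\D,\delta)$-stable $G$-algebras is closed under equivariant extensions if and only if $\delta$ is unitarily regular. This also holds when $\delta$ is only semi-strongly self-absorbing, that is, strongly cocycle conjugate to a strongly self-absorbing action \cite[Theorem~5.9]{Sz2}.
\end{itemize}
\end{thm}

\subsection{Unitary regularity is automatic}
We start with two facts which involve no action. The first is a form of the rotation in the Whitehead lemma.

\begin{lma}\label{lma:Klein}
Let $B$ be a unital $C^*$-algebra, and let $z,w\in\U(B)$ satisfy $wzw^*=z^*$. Then $z^2\in\U_0(B)$.
\end{lma}
\begin{proof}
Fix a nondegenerate closed arc in the open upper half of $\mathbb{T}$. Let $f\colon\mathbb{T}\to\mathbb{T}$ be continuous, with winding number one, and equal to $1$ off the arc. Let $h\colon\mathbb{T}\to[0,1]$ be continuous, equal to $1$ on the arc and to $0$ on the lower half of $\mathbb{T}$. The function $\zeta\mapsto f(\zeta)\overline{f(\overline\zeta)}$ has winding number two. Hence $z^2$ is homotopic to
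\[f(z)f(z^*)^*=f(z)\,wf(z)^*w^*.\]
It therefore suffices to find $r\in\U_0(B)$ with $rf(z)r^*=wf(z)w^*$.

Set $b=f(z)-1$ and $y=wh(z)-h(z)w^*$, so that $y^*=-y$. Let $c\in\{b,b^*\}$. Then $h(z)c=c$ and $h(z^*)c=0$. Since $wzw^*=z^*=w^*zw$, we have $h(z)w=wh(z^*)$ and $h(z)w^*=w^*h(z^*)$. It follows that
\[yc=wc\quad\text{and}\quad y(wc)=-c.\]
Thus $r=\exp(\pi y/2)$ satisfies $rc=wc$, and $rbr^*=w(rb^*)^*=wbw^*$.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $B$ be a unital $C^*$-algebra. Suppose that for all $u,v\in\U(B)$ there is $w\in\U(B)$ such that $wuw^*$ commutes with $u$ and $v$, and $w^2$ commutes with $u$. Then $\Lambda=\U(B)/\U_0(B)$ is abelian.
\end{prop}
\begin{proof}
Given $u$ and $v$, choose $w$ as in the statement, and set $u'=wuw^*$ and $z=uu'^*$. Then $wzw^*=u'u^*=z^*$. By Lemma~\ref{lma:Klein}, the unitary $z^2=u^2(u'^*)^2$ belongs to $\U_0(B)$. Hence $[u]^2=[u']^2$ in $\Lambda$, and this element commutes with $[v]$.

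Since $u$ and $v$ were arbitrary, all squares in $\Lambda$ are central. The quotient of $\Lambda$ by its center then has exponent at most two, so it is abelian. In other words, all commutators in $\Lambda$ are central. Now $z=uwu^*w^*$ is a commutator, and therefore $[u]=[z][u']$ commutes with $[v]$.
\end{proof}

\begin{lma}\label{lma:swap}
Let $F\subseteq\D$ be finite, let $K\subseteq G$ be compact, and let $\ep>0$. Then there is $w\in\U(\D_{\ep,K})$ with $\|[wdw^*,e]\|<\ep$ and $\|[w^2,d]\|<\ep$ for all $d,e\in F$.
\end{lma}
\begin{proof}
Let $(y_n)_n$ be the sequence of commutators in Theorem~\ref{thm:Szabo}(b). Write $y_n^{jk}\in\D^{\otimes3}$ for $y_n$ with its first leg in position $j$ and its second leg in position $k$. The sequence $W_n=y_n^{32}y_n^{21}y_n^{13}$ is asymptotically invariant, and for all $d\in\D$ we have
\[\Ad(W_n)(d\otimes1\otimes1)\to1\otimes d\otimes1,\qquad
\Ad(W_n)(1\otimes d\otimes1)\to d\otimes1\otimes1.\]
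With $\phi$ and $x_n$ as in the definition of strong self-absorption, consider the isomorphisms
\[\theta_n=\phi^{-1}\circ\Ad(x_n^*)\circ(\id_\D\otimes\phi^{-1})\colon\D^{\otimes3}\to\D.\]
They satisfy $\theta_n(d\otimes1\otimes1)\to d$, and $\|\delta_g\circ\theta_n-\theta_n\circ\delta_g^{\otimes3}\|\to0$ uniformly on $K$. We may take $w=\theta_n(W_n)$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that the condition fails for some $K$ and $\ep$. Then there are $u_n,v_n\in\U(\D_{1/n,K})$ with $u_nv_nu_n^*v_n^*\notin\U_0(\D_{\ep,K})$ for all $n$. Consider the unital $C^*$-algebras
\[\mathcal{B}=\Big\{(b_n)_n\in\ell^\infty(\N,\D)\colon\max_{g\in K}\|\delta_g(b_n)-b_n\|\to0\Big\}
\quad\text{and}\quad B=\mathcal{B}/c_0(\N,\D).\]
Every unitary in $B$ is represented by a sequence of unitaries. Applying Lemma~\ref{lma:swap} in each coordinate, with tolerance $1/n$, shows that $B$ satisfies the hypothesis of Proposition~\ref{prop:abelian}.

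The class of $(u_nv_nu_n^*v_n^*)_n$ is thus a product of exponentials in $B$. Lift the exponents to $\mathcal{B}$, and absorb the error, which tends to zero, in one more exponential. We obtain self-adjoint elements $(h_{j,n})_n\in\mathcal{B}$, for $j=0,\ldots,l$, with
\[u_nv_nu_n^*v_n^*=e^{ih_{0,n}}\cdots e^{ih_{l,n}}\]
for all large $n$. Recall that $\|e^{ia}-e^{ib}\|\leq\|a-b\|$ for self-adjoint $a$ and $b$. For large $n$, the path $t\mapsto e^{ith_{0,n}}\cdots e^{ith_{l,n}}$, with $t\in[0,1]$, therefore lies in $\U(\D_{\ep,K})$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:ext}
The class of separable $(\D,\delta)$-stable $G$-algebras is closed under equivariant extensions. Moreover, all semi-strongly self-absorbing actions are unitarily regular.
\end{cor}
\begin{proof}
Both statements follow from Theorem~\ref{thmB} and Theorem~\ref{thm:Szabo}(d), since this class depends only on the cocycle conjugacy class of $\delta$.
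\end{proof}

In particular, unitary regularity may be deleted from the hypotheses of the results in \cite{Sz2,Sz3,Sz4} on semi-strongly self-absorbing actions.

\subsection{Approximate embeddings}
We use a variant of the local conditions in \cite[Theorem~4.1]{HRW} and \cite[Theorem~2.7]{FG}. Here equivariance is also tested against elements of the algebra, which makes equivariant lifting theorems unnecessary.

\begin{nota}
Let $(B,\beta)$ be a $G$-algebra. In this subsection and in Section~\ref{sec:C}, the letter $F$ denotes a finite self-adjoint set of contractions in $\D$, the letter $K$ a compact subset of $G$ containing the unit, and $S$ a compact self-adjoint set of contractions in $B$. We put
\[S^K=\{\beta_{g^{-1}}(a)\colon g\in K,\ a\in S\}\supseteq S.\]
The \emph{defect} $\Delta(\psi;F,K,S)$ of a c.p.c.\ map $\psi\colon\D\to B$ is the supremum of the norms of the elements
\begin{itemize}
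\item[(U)] $a\psi(1)-a$,
\item[(C)] $a\psi(d)-\psi(d)a$,
\item[(M)] $a\big(\psi(de)-\psi(d)\psi(e)\big)$,
\item[(E)] $a\big(\beta_g(\psi(d))-\psi(\delta_g(d))\big)$,
\end{itemize}
for $a\in S$, $d,e\in F$ and $g\in K$. These elements form a compact subset of $B$.
\end{nota}

\begin{prop}\label{prop:local}
A separable $G$-algebra $(B,\beta)$ is $(\D,\delta)$-stable if and only if for all $F$, $K$, $S$ and $\ep>0$ there is a c.p.c.\ map $\psi\colon\D\to B$ with $\Delta(\psi;F,K,S)<\ep$. For the ``if'' implication, it suffices to consider finite sets $S$ taken from a dense self-adjoint subset of the unit ball.
\end{prop}
\begin{proof}
Assume the condition. Choose maps $\psi_n$ for tolerances $1/n$ and for increasing sets $F_n$, $K_n$, $S_n$, where the $K_n$ cover $G$, and the $F_n$ and $S_n$ have dense unions in the unit balls. Then $(\psi_n)_n$ induces a unital equivariant homomorphism $\D\to F_\infty(B)$, and Theorem~\ref{thm:Szabo}(a) applies.

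Conversely, lift such a homomorphism to a sequence of c.p.c.\ maps $\psi_n\colon\D\to B$. The four expressions tend to zero for fixed $d$, $e$ and $g$, uniformly for $a\in S$. It remains to obtain uniformity in $g\in K$.

For $b\in B$, the element of $B_\infty$ represented by $(b\psi_n(d))_n$ is sent by $g$ to the class of $(\beta_g(b)\psi_n(\delta_g(d)))_n$. Its orbit map is thus continuous. By Brown's theorem \cite[Theorem~2]{Bro}, every bounded sequence representing such an element has equicontinuous orbit maps. Hence the functions
\[g\mapsto a\beta_g(\psi_n(d))=\beta_g\big(\beta_{g^{-1}}(a)\psi_n(d)\big)\]
are equicontinuous, and the convergence in (E) is uniform on $K$.
\end{proof}

It is essential that $F'$ and $\ep'$ in the next lemma do not depend on $B$ or on $S$.

\begin{lma}\label{lma:homotopy}
Given $F$, $K$ and $\ep>0$, there are $F'\supseteq F$ and $0<\ep'\leq\ep$ with the following property. Let $(B,\beta)$ be a $G$-algebra, let $S\subseteq B$, and let $\psi_0,\psi_1\colon\D\to B$ be c.p.c.\ maps with
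\[\Delta(\psi_j;F',K,S^K)<\ep'\quad\text{and}\quad\|[\psi_0(d),\psi_1(e)]\|<\ep'\]
for $j=0,1$ and $d,e\in F'$. Then there is a point-norm continuous path $(\Theta_t)_{t\in[0,1]}$ of c.p.c.\ maps $\D\to B$ from $\psi_0$ to $\psi_1$ with $\Delta(\Theta_t;F,K,S)<\ep$ for all $t$.
\end{lma}
\begin{proof}
Write $\iota_0(d)=d\otimes1$ and $\iota_1(d)=1\otimes d$.

\smallskip
\textbf{Claim 1:} \emph{there is a point-norm continuous path of unital completely positive maps $\sigma_t\colon\D\to\D\otimes\D$ from $\iota_0$ to $\iota_1$ such that, for $d,e\in F$ and $g\in K$,}
\[\|\sigma_t(de)-\sigma_t(d)\sigma_t(e)\|\leq\ep/2,\qquad
\|(\delta\otimes\delta)_g(\sigma_t(d))-\sigma_t(\delta_g(d))\|\leq\ep/2.\]
Set $\eta=\ep/6$. Apply Theorem~\ref{thmB} to $\delta\otimes\delta$, which is conjugate to $\delta$. Together with Theorem~\ref{thm:Szabo}(b), it gives a path $(y_t)_t$ in $\U((\D\otimes\D)_{\eta,K})$ such that $y_0=1$ and $\|y_1\iota_0(d)y_1^*-\iota_1(d)\|<\eta$ for all $d$ in the compact set $F^2\cup\bigcup_{g\in K}\delta_g(F)$. Follow first $\Ad(y_t)\circ\iota_0$, and then the line segment from $\Ad(y_1)\circ\iota_0$ to $\iota_1$. All errors are at most $3\eta$, which proves the claim.

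\smallskip
Suppose that the lemma is false. Take increasing sets $F_n\supseteq F$ with dense union in the unit ball of $\D$, and counterexamples $(B_n,\beta^n,S_n,\psi_0^n,\psi_1^n)$ for $(F_n,\ep/n)$. Define
\begin{align*}
\mathcal{C}&=\Big\{(b_n)_n\in\prod_nB_n\colon\sup_{a\in S_n^K}\|[a,b_n]\|\to0\Big\},\\
\mathcal{J}&=\Big\{(b_n)_n\in\mathcal{C}\colon\sup_{a\in S_n^K}\|ab_n\|\to0\Big\}.
\end{align*}
Then $\mathcal{C}$ is a $C^*$-algebra and $\mathcal{J}$ is a closed ideal in it. The sequences $(\psi_0^n)_n$ and $(\psi_1^n)_n$ map $\D$ into $\mathcal{C}$, and they induce unital homomorphisms $\D\to\mathcal{C}/\mathcal{J}$ with commuting ranges. Lift the resulting homomorphism on $\D\otimes\D$ to a c.p.c.\ map $(\mu_n)_n\colon\D\otimes\D\to\mathcal{C}$.

We write $\sim$ between two sequences whose difference tends to zero uniformly for $a\in S_n$ and $g\in K$. Since all our maps are linear and contractive, limits which hold pointwise on $\D$ or $\D\otimes\D$ are uniform on compact subsets.

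\smallskip
\textbf{Claim 2:} \emph{$a\beta^n_g(\mu_n(z))\sim a\mu_n((\delta\otimes\delta)_g(z))$ for all $z\in\D\otimes\D$.}
We may assume that $z=d\otimes e$. Using at the first step that $\beta^n_{g^{-1}}(a)\in S_n^K$, and then (E) and (C), we get
\begin{align*}
a\beta^n_g(\mu_n(d\otimes e))&\sim a\beta^n_g(\psi_0^n(d))\beta^n_g(\psi_1^n(e))
\sim\psi_0^n(\delta_g(d))\,a\beta^n_g(\psi_1^n(e))\\
&\sim a\psi_0^n(\delta_g(d))\psi_1^n(\delta_g(e))
\sim a\mu_n(\delta_g(d)\otimes\delta_g(e)),
\end{align*}
as claimed.

\smallskip
The two claims, and the fact that $(\mu_n)_n$ lifts a unital homomorphism, give
\[\limsup_{n\to\infty}\ \sup_{t\in[0,1]}\Delta(\mu_n\circ\sigma_t;F,K,S_n)\leq\ep/2.\]
For $j=0,1$, the sequences $(\mu_n\circ\iota_j)_n$ and $(\psi_j^n)_n$ agree modulo $\mathcal{J}$. For maps $\chi_n$ on the line segments between them, we thus have
\[a\chi_n(d)\sim a\psi_j^n(d)\sim\chi_n(d)a\quad\text{and}\quad
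a\beta^n_g(\chi_n(d))\sim a\beta^n_g(\psi_j^n(d)),\]
uniformly on the segments. Consequently $\Delta(\chi_n;F,K,S_n)\to0$, again uniformly. For large $n$, the two segments and the path $(\mu_n\circ\sigma_t)_t$ form a path from $\psi_0^n$ to $\psi_1^n$ with defect less than $\ep$. This contradicts the choice of the counterexamples.
\end{proof}

\section{Equivariant bundles over C-spaces}\label{sec:C}

In this section we prove Theorem~\ref{thmA}. We first glue approximate embeddings over two closed sets, and then use property~C to organize finitely many such gluings.

\begin{df}
Let $X$ be a locally compact Hausdorff space. A \emph{$G$-$C_0(X)$-algebra} is a $G$-algebra $(A,\alpha)$ with a nondegenerate homomorphism from $C_0(X)$ to the $G$-invariant central multipliers of $A$. For a closed set $Y\subseteq X$, we write $\pi_Y\colon A\to A_Y=A/C_0(X\setminus Y)A$ for the equivariant quotient map. The \emph{fiber} over $x$ is $A_x=A_{\{x\}}$, and $a_x$ denotes the image of $a$ in it. The bundle is \emph{continuous} if the functions $x\mapsto\|a_x\|$ are continuous.
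\end{df}

In general these functions are upper semicontinuous, and $\|\pi_Y(a)\|=\sup_{x\in Y}\|a_x\|$; see \cite[Section~1]{HRW}. For a c.p.c.\ map $\psi\colon\D\to A$, put
\[\Delta_x(\psi;F,K,S)=\Delta(\pi_x\circ\psi;F,K,\pi_x(S)).\]
This is the maximum of $\|b_x\|$ as $b$ ranges over a compact subset of $A$ which does not depend on $x$. Hence $\Delta_x$ is upper semicontinuous in $x$, and for compact $Y$ the defect of $\pi_Y\circ\psi$ is the maximum of $\Delta_x$ over $Y$.

\begin{lma}\label{lma:glue}
Let $(F',\ep')$ be given by Lemma~\ref{lma:homotopy} for $(F,K,\ep)$. Let $X$ be compact, let $(A,\alpha)$ be a $G$-$C(X)$-algebra, let $S\subseteq A$, and let $Y_0,Y_1\subseteq X$ be closed. Let $\psi_0,\psi_1\colon\D\to A$ be c.p.c.\ maps such that
\begin{itemize}
\item[(a)] $\Delta_x(\psi_j;F',K,S^K)<\ep'$ for $x\in Y_j$ and $j=0,1$;
\item[(b)] $\|[\psi_0(d),\psi_1(e)]_x\|<\ep'$ for $x\in Y_0\cap Y_1$ and $d,e\in F'$.
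\end{itemize}
Then there is a c.p.c.\ map $\Psi\colon\D\to A$ with $\Delta_x(\Psi;F,K,S)<\ep$ for all $x\in Y_0\cup Y_1$.
\end{lma}
\begin{proof}
By upper semicontinuity and normality, there are open sets $O_j\supseteq Y_j$ such that (a) holds on $O_j$ and (b) holds on $O_0\cap O_1$. Put $Y=Y_0\cup Y_1$. The compact sets $Y\setminus O_1$ and $Y\setminus O_0$ are disjoint. Choose a continuous function $t\colon X\to[0,1]$ which equals $0$ near the first and $1$ near the second. The closure $Y'$ of $\{x\in Y\colon0<t(x)<1\}$ is then contained in $O_0\cap O_1$.

Lemma~\ref{lma:homotopy}, applied in $A_{Y'}$, gives a c.p.c.\ map $\Theta\colon\D\to C([0,1],A_{Y'})$ with endpoints $\pi_{Y'}\circ\psi_0$ and $\pi_{Y'}\circ\psi_1$. Lift it to a c.p.c.\ map into $C([0,1],A)$, and join the endpoints of the lift to $\psi_0$ and $\psi_1$ by line segments. These segments are constant in $A_{Y'}$. After reparametrizing, we have a c.p.c.\ map $\Xi\colon\D\to C([0,1])\otimes A$ with $\Xi_0=\psi_0$, $\Xi_1=\psi_1$, and
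\[\Delta_x(\Xi_s;F,K,S)<\ep\quad\text{for all }x\in Y'\text{ and }s\in[0,1].\]

Let $\Psi$ be the composition of $\Xi$ with the homomorphism $C([0,1])\otimes A\to A$ given by $f\otimes a\mapsto(f\circ t)a$. Then $\pi_x\circ\Psi=\pi_x\circ\Xi_{t(x)}$. Let $x\in Y$. If $0<t(x)<1$, then $x\in Y'$ and the estimate holds. If $t(x)=j\in\{0,1\}$, then $x\in O_j$ and $\pi_x\circ\Psi=\pi_x\circ\psi_j$, so the estimate follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The ``only if'' implication is Theorem~\ref{thm:Szabo}(c). Assume that the fibers are $(\D,\delta)$-stable, and fix $F_1$, $K$, $S_1$ and $\ep_1$. By Proposition~\ref{prop:local}, it suffices to find a c.p.c.\ map $\Psi\colon\D\to A$ with $\Delta(\Psi;F_1,K,S_1)<\ep_1$, and we may take $S_1$ to be a finite subset of $C_c(X)A$.

There is then a compact set $X_0\subseteq X$ off which the elements of $S_1$ vanish, so that $\Delta_x(\,\cdot\,;F_1,K,S_1)=0$ for $x\notin X_0$. Since c.p.c.\ maps $\D\to A_{X_0}$ lift to $A$, we may replace $A$ by $A_{X_0}$. Thus we assume that $X$ is a compact C-space.

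\smallskip
\underline{Step I: choosing the covers.} Suppose that $F_i$, $S_i$ and $\ep_i$ have been defined. Let $(F_{i+1},\ep_{i+1})$ be given by Lemma~\ref{lma:homotopy} for $(F_i,K,\ep_i)$. Apply Proposition~\ref{prop:local} in each fiber, lift the resulting maps to $A$, and use upper semicontinuity and compactness. This yields a finite open cover $\mathcal{W}_i$ of $X$ and c.p.c.\ maps $\psi_{i,U}\colon\D\to A$, for $U\in\mathcal{W}_i$, with
\begin{equation}\label{eq:loc}
\Delta_x(\psi_{i,U};F_{i+1},K,S_i^K)<\ep_{i+1}\quad\text{for all }x\in U.
\end{equation}
To continue the recursion, set
\begin{equation}\label{eq:S}
S_{i+1}=S_i^K\cup\bigcup_{U\in\mathcal{W}_i}\psi_{i,U}(F_{i+1}).
\end{equation}

\underline{Step II: using property C.} Apply the definition of a C-space to $(\mathcal{W}_i)_i$, pass to a finite subcover, and shrink it to a closed cover. We obtain $n\in\N$ and closed sets $Y_{i,U}\subseteq U$, for $i\leq n$ and $U\in\mathcal{W}_i$, which cover $X$ and are pairwise disjoint for each fixed $i$. For fixed $i$, choose continuous functions $f_{i,U}\colon X\to[0,1]$ with disjoint supports and $f_{i,U}=1$ on $Y_{i,U}$. Put
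\[Y_i=\bigcup_{U\in\mathcal{W}_i}Y_{i,U}\quad\text{and}\quad\psi_i=\sum_{U\in\mathcal{W}_i}f_{i,U}\psi_{i,U}.\]
Then $\psi_i$ is c.p.c., and $\pi_x\circ\psi_i=\pi_x\circ\psi_{i,U}$ for $x\in Y_{i,U}$.

\smallskip
\underline{Step III: gluing in reverse order.} By downward induction on $i$, we construct c.p.c.\ maps $\Psi_i\colon\D\to A$ with
\[\Delta_x(\Psi_i;F_i,K,S_i)<\ep_i\quad\text{for all }x\in Y_i\cup\cdots\cup Y_n.\]
For $i=n+1$ the condition is empty, and we take $\Psi_{n+1}=0$. Given $\Psi_{i+1}$, we apply Lemma~\ref{lma:glue}, for $(F_i,K,\ep_i)$ and $S_i$, to the map $\psi_i$ on $Y_i$ and the map $\Psi_{i+1}$ on $Y_{i+1}\cup\cdots\cup Y_n$.

Condition (a) holds for $\psi_i$ by \eqref{eq:loc}, and for $\Psi_{i+1}$ because $S_i^K\subseteq S_{i+1}$. If $x\in Y_i$ and $d\in F_{i+1}$, then $\psi_i(d)_x\in\pi_x(S_{i+1})$ by \eqref{eq:S}. Hence (b) follows from part (C) of the defect of $\Psi_{i+1}$. The lemma produces $\Psi_i$.

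Since the sets $Y_1,\ldots,Y_n$ cover $X$, the map $\Psi=\Psi_1$ is as required.
\end{proof}

\section{Bundles which fail to absorb}

In this section we prove Theorem~\ref{thmC}. We isolate a condition on $X$, concerning zeros of sections, from which a counterexample can be built. We then verify it for the spaces in the statement.

\subsection{The construction}
We fix some data, depending neither on $X$ nor on $(\D,\delta)$. Let $W=\ell^2$, let $\xi_0$ be an additional unit vector, and fix unital representations $\rho$ of $\Ot$ on $\C\xi_0\oplus W$ and $\rho'$ of $\Ot$ on $W$.

Let $p_n$ be finite rank projections increasing to $1_W$. Then $((1\oplus p_n)\oplus p_n)_n$ is an approximate unit for the compact operators on $(\C\xi_0\oplus W)\oplus W$, and suitable convex combinations are quasicentral for $\rho\oplus\rho'$. We thus obtain nonzero positive contractions $e_i$ on $W$, of finite rank $k_i$, with
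\begin{equation}\label{eq:qc}
\|[1\oplus e_i,\rho(c)]\|\to0\quad\text{and}\quad\|[e_i,\rho'(c)]\|\to0\quad\text{for all }c\in\Ot.
\end{equation}

Since $\Z$ has no characters, by compactness there are self-adjoint contractions $z_1,\ldots,z_r\in\Z$, with $r\geq2$, such that $C^*(1,z_1,\ldots,z_r)$ has no characters. Finally, let $\St_N$ be the set of positive matrices of trace one in $M_N$.

\begin{df}\label{df:obstructed}
Given positive integers $N_1,N_2,\ldots$, put
\[r_i=r\,k_i\prod_{j<i}(1+k_jN_j),\]
which depends only on $N_1,\ldots,N_{i-1}$. A compactum $X$ is \emph{obstructed} if there are such integers and continuous maps $q_i\colon X\to\St_{N_i}$ with the following property. For every $n\in\N$, any continuous functions $s_{i,l}\colon X\to\C^{N_i}$, for $i\leq n$ and $l\leq r_i$, which satisfy $s_{i,l}(x)\in\ran q_i(x)$ for all $x$, have a common zero.
\end{df}

By compactness, the same is then true for families indexed by all $i\in\N$.

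\begin{prop}\label{prop:construction}
If $X$ is obstructed, then for all $G$ and $(\D,\delta)$ there is a $G$-$C(X)$-algebra as in Theorem~\ref{thmC}.
\end{prop}
\begin{proof}
Set $H_i=\C\xi_0\oplus(W\otimes\C^{N_i})$ and $T_i=1\oplus(e_i\otimes1)$. For a unit vector $v\in\C^{N_i}$, let $\rho_{i,v}$ be the unital representation of $\Ot$ on $H_i$ which is $\rho$ on $\C\xi_0\oplus(W\otimes v)$ and $\rho'\otimes1$ on $W\otimes v^\perp$. The operator $\rho_{i,v}(c)$ is norm-continuous in $v$. Since $T_i$ respects this decomposition, \eqref{eq:qc} gives
\begin{equation}\label{eq:qc2}
\lim_{i\to\infty}\ \sup_v\|[T_i,\rho_{i,v}(c)]\|=0\quad\text{for all }c\in\Ot.
\end{equation}
Let $H=\bigotimes_i(H_i,\xi_0)$ be the infinite tensor product, with distinguished vector $\xi$. Let $T=\bigotimes_iT_i$, which is a positive contraction with $T\xi=\xi$. We regard operators on $H_i$ as operators on $H$.

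For each $i$ and each column of $q_i$, let $U\subseteq X$ be the open set where this column is nonzero, and let $v\colon U\to\C^{N_i}$ be its normalization. For fixed $i$, these sets cover $X$. Let $B\subseteq C(X,\mathcal{B}(H))$ be the separable $C^*$-algebra generated by $C(X)$, the constant function $T$, and all functions
\[x\mapsto f(x)\rho_{i,v(x)}(c),\qquad f\in C_0(U),\ c\in\Ot.\]
Let $J$ be the ideal of $B$ generated by $T$. Like all $C(X)$-subalgebras of a trivial bundle, $B$ and $J$ are continuous, and their fibers are their images under the evaluation maps.

\smallskip
\textbf{Claim 1:} \emph{$J$ is nuclear.}
Put $T_{>n}=\bigotimes_{i>n}T_i$ and $\mathcal{E}_n=\K(H_1\otimes\cdots\otimes H_n)\otimes C^*(T_{>n})$. These algebras are of type~I and contain $T$. They increase with $n$, because $T_{>n}^k=T_{n+1}^k\otimes T_{>n+1}^k$ for $k\geq1$. Every word in the generators of $B$ which involves $T$ belongs to $C(X,\mathcal{E}_n)$ for large $n$. Thus $J$ is the inductive limit of the type~I algebras $J\cap C(X,\mathcal{E}_n)$, and the claim follows.

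\smallskip
\textbf{Claim 2:} \emph{the fibers of $J$ are $\Ot$-stable.}
For every $i$, the fiber $B_x$ contains $\rho_{i,v}(\Ot)$ for some $v$. This copy of $\Ot$ commutes with the generators coming from $H_j$ for $j\neq i$. By \eqref{eq:qc2}, it commutes asymptotically with $T$ as $i\to\infty$. Hence $B_x$ is $\Ot$-stable, and so is its ideal $J_x$; see \cite[Section~3]{TW}.

\smallskip
\textbf{Claim 3:} \emph{given $b_1,\ldots,b_r\in B$, there is $x\in X$ with $Tb_l(x)\xi\in\C\xi$ for all $l$.}
Sorting tensors by their last factor orthogonal to $\xi_0$, we write
\[H=\C\xi\oplus\bigoplus_{i\in\N}H_1\otimes\cdots\otimes H_{i-1}\otimes W\otimes\C^{N_i}.\]
On the $i$-th summand, $T$ acts as $T_1\otimes\cdots\otimes T_{i-1}\otimes e_i\otimes1$. Its range there is $R_i\otimes\C^{N_i}$, for a space $R_i$ of dimension $k_i\prod_{j<i}(1+k_jN_j)=r_i/r$.

On the other hand, the subspace $\bigotimes_i\big(\C\xi_0\oplus(W\otimes\ran q_i(x))\big)$ of $H$ contains $\xi$, and it is invariant under the values at $x$ of all generators of $B$. Therefore the $i$-th component of $Tb_l(x)\xi$ lies in $R_i\otimes\ran q_i(x)$. Fixing a basis of $R_i$ and letting $l$ vary, we obtain $r_i$ functions as in Definition~\ref{df:obstructed}. Any common zero of all these functions, for $i\in\N$, is as claimed.

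\smallskip
\textbf{Claim 4:} \emph{$J$ is not $\Z$-stable.}
Otherwise, Proposition~\ref{prop:local} for the trivial group gives c.p.c.\ maps $\psi_n\colon\Z\to J$ such that
\[T\psi_n(1)-T,\qquad[T,\psi_n(z_l)]\qquad\text{and}\qquad T\big(\psi_n(z_l^2)-\psi_n(z_l)^2\big)\]
tend to zero for all $l$. Let $x_n$ be given by Claim~3 for $\psi_n(z_1),\ldots,\psi_n(z_r)$, and put $\omega_n(z)=\langle\psi_n(z)(x_n)\xi,\xi\rangle$. Since $T\xi=\xi$, we have $\omega_n(1)\to1$, and the distance from $\psi_n(z_l)(x_n)\xi$ to $\C\xi$ tends to zero. It follows that $\omega_n(z_l^2)-\omega_n(z_l)^2\to0$.

A weak$^*$ cluster point of $(\omega_n)_n$ is thus a state whose multiplicative domain contains $z_1,\ldots,z_r$. This contradicts the choice of these elements, and proves the claim.

\smallskip
It remains to add the action and a unit. Let $G$ act on $C(X,C_b(G,\mathcal{B}(H\otimes\ell^2)))$ by left translation in the variable from $G$. This algebra contains $I=J\otimes C_0(G)\otimes\K(\ell^2)$. Fix a unital representation $\tau$ of $\D$ on $\ell^2$, and define an equivariant unital homomorphism
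\[\widetilde\tau\colon\D\to C_b(G,\mathcal{B}(H\otimes\ell^2)),\qquad\widetilde\tau(d)(g)=1_H\otimes\tau(\delta_{g^{-1}}(d)).\]
Its range multiplies $I$ into itself. Hence $A=I+C(X)\otimes\widetilde\tau(\D)$ is a separable, unital, continuous $G$-$C(X)$-algebra containing $I$ as an ideal. It is nuclear, because $I$ is nuclear and $A/I$ is a quotient of $C(X)\otimes\D$.

Since $\Ot\otimes\D\cong\Ot$ by \cite{KP}, Claim~2 gives $J_x\cong J_x\otimes\D$. Left translation on $C_0(G)$ tensored with $\delta$ is conjugate to left translation tensored with $\id_\D$, via the map which sends $f\in C_0(G,\D)$ to $g\mapsto\delta_{g^{-1}}(f(g))$. Thus $I_x$ is $(\D,\delta)$-stable. As $A_x/I_x$ is an equivariant quotient of $\D$, Corollary~\ref{cor:ext} shows that $A_x$ is $(\D,\delta)$-stable.

Finally, $\Z$-stability passes to hereditary subalgebras and quotients \cite[Section~3]{TW}. If $A$ were $\Z$-stable, then so would be $I$, its quotient $J\otimes\K(\ell^2)$, and $J$, contrary to Claim~4. Since $\D$ is $\Z$-stable \cite{Win}, it follows that $A\not\cong A\otimes\D$.
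\end{proof}

\subsection{Strongly infinite-dimensional spaces}
A compactum $X$ is \emph{strongly infinite-dimensional} if it contains pairs $(C_k,C_k')_{k\in\N}$ of disjoint closed sets such that any closed sets $L_k$ separating $C_k$ from $C_k'$ have a common point. Otherwise it is \emph{weakly infinite-dimensional}.

\begin{rem-free}
\end{rem-free}
Given such pairs, choose continuous functions $f_k\colon X\to[-1,1]$ equal to $-1$ on $C_k$ and to $1$ on $C_k'$. They have the following well-known property:
\begin{equation}\label{eq:coinc}
\text{every continuous }g\colon X\to[-1,1]^n\text{ agrees with }(f_1,\ldots,f_n)\text{ at some point.}
\end{equation}
Indeed, for $0<\lambda<1$ the set $\{f_k=\lambda g_k\}$ separates $C_k$ from $C_k'$. These sets have a common point, and we let $\lambda\to1$. Note that \eqref{eq:coinc} persists if the cube is replaced by a homeomorphic space.

The use of a fixed point property to force zeros of sections goes back to Dixmier and Douady \cite{DD}. The spaces $\St_N$ were suggested by the limits over nonzero subspaces in Weiss' calculus \cite{Wei}.

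\begin{prop}\label{prop:sid}
Every strongly infinite-dimensional compactum is obstructed.
\end{prop}
\begin{proof}
Define recursively $N_i=r_i+1$. The compact convex set $\St_{N_i}$ is homeomorphic to a cube. Grouping the functions $f_k$ into consecutive blocks, we obtain maps $q_i\colon X\to\St_{N_i}$ such that each $(q_1,\ldots,q_n)$ has the property in \eqref{eq:coinc}.

Let $s_{i,l}$ be as in Definition~\ref{df:obstructed}, and put $h_i=\sum_ls_{i,l}s_{i,l}^*\colon X\to M_{N_i}$. Then $\ran h_i(x)\subseteq\ran q_i(x)$, and $h_i(x)$ has nonzero kernel because $r_i<N_i$. For $\eta>0$, the formula
\[g_i(x)=\frac{(\eta-h_i(x))_+}{\mathrm{Tr}\big((\eta-h_i(x))_+\big)}\]
therefore defines a continuous map $X\to\St_{N_i}$.

Choose $x$ with $q_i(x)=g_i(x)$ for all $i\leq n$. The range of $h_i(x)$ is then contained in that of $g_i(x)$, which is the spectral subspace of $h_i(x)$ for $[0,\eta)$. Hence $\|h_i(x)\|<\eta$ for all $i\leq n$. Since $\eta$ is arbitrary and $X$ is compact, the functions $h_1,\ldots,h_n$ have a common zero.
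\end{proof}

\subsection{A weakly infinite-dimensional example}
We use the inverse limit method of Dranishnikov and of Dydak and Walsh \cite{Dra,DW}; the latter introduced Miller's theorem \cite{Mil} into such constructions. Write $Y^\wedge$ for the Bousfield--Kan $2$-completion of a space $Y$ \cite{BK}, and put $Q\Sp^2=\varinjlim\Omega^m\Sp^{m+2}$. We need two theorems.
\begin{itemize}
\item[(S)] For a finite $\mathbb{Z}/2$-complex $Y$, the map $(Y^{\mathbb{Z}/2})^\wedge\to(Y^\wedge)^{h\mathbb{Z}/2}$ to the homotopy fixed points is a weak equivalence. This is the generalized Sullivan conjecture \cite{Car,DMN,Lan}.
\item[(McG)] The space of based maps from a connected infinite loop space with torsion fundamental group to the profinite completion of a finite nilpotent complex is weakly contractible \cite{McG}.
\end{itemize}
For $n\geq2$, the space $(\Sp^n)^\wedge$ is a factor of the profinite completion of $\Sp^n$. So by (McG), the inclusion of the constant maps $(\Sp^n)^\wedge\to\mathrm{Map}(Q\Sp^2,(\Sp^n)^\wedge)$ is a weak equivalence.

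For a complex vector bundle $E$ over a polyhedron $P$, let $\Gamma(P,E)$ be the space of sections of the fiberwise $2$-completion of its sphere bundle. If $\Gamma(P,E)$ is empty, then every section of $E$ has a zero. We use the same letter for a bundle and its pullbacks. Let $L$ be the complexified tautological line bundle over $\RP^\infty$, and fix a countable simplicial complex $V$ with a weak equivalence $\kappa\colon V\to Q\Sp^2$.

\begin{lma}\label{lma:sections}
Let $E$ be a complex vector bundle over a polyhedron $P$.
\begin{itemize}
\item[(a)] For $k\geq1$, the map $\Gamma(P,E)\to\Gamma(P\times\RP^\infty,E\oplus L^{\oplus k})$ is a weak equivalence.
\item[(b)] If $E$ has rank at least two, then $\Gamma(P,E)\to\Gamma(P\times V,E)$ is a weak equivalence.
\item[(c)] Suppose that $E$ has rank at least two and that $P$ is an increasing union of compact subpolyhedra $P^j$. If $\Gamma(P,E)=\emptyset$, then $\Gamma(P^j,E)=\emptyset$ for some $j$.
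\end{itemize}
\end{lma}
\begin{proof}
The maps in (a) and (b) are induced by maps of fibrations over $P$, so it suffices to treat a single point $p\in P$. For (a), apply (S) to the unit sphere of $E_p\oplus\C^k$, where the involution is $-1$ on $\C^k$ and trivial on $E_p$. (For $E=0$, the assertion also follows from the nonvanishing of the mod~$2$ Euler class of $L^{\oplus k}$.) Part (b) is the consequence of (McG) noted above.

For (c), recall that the completion of the fiber is the limit of the functorial Bousfield--Kan tower of fibrations, whose stages are here connected and have finite homotopy groups. Let $\Gamma_j$ be the space of sections over $P^j$ of the fiberwise $j$-th stage. By obstruction theory, $\pi_0(\Gamma_j)$ is finite. The spaces $\Gamma_j$ form a tower of fibrations with limit $\Gamma(P,E)$. If all of them were nonempty, then K\"onig's lemma and path lifting would give a point in the limit. So some $\Gamma_j$ is empty, and hence so is $\Gamma(P^j,E)$.
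\end{proof}

Let $\Bl^m$ be the closed unit ball of $\R^m$, and regard $\Sp^{m+2}$ as the unit sphere of $\R^3\times\R^m$. Let $\Omega_m$ be the space of continuous maps $u\colon\Bl^m\to\Sp^{m+2}$ with $u(y)=(0,y)$ for $|y|=1$. Define $\jmath_m\colon\Sp^2\to\Omega_m$ by
\[\jmath_m(z)(y)=\big(\sqrt{1-|y|^2}\,z,\,y\big).\]
Collapsing the disk $\jmath_m(z_0)(\Bl^m)$, for a base point $z_0$, gives a homotopy equivalence $\Omega_m\simeq\Omega^m\Sp^{m+2}$. It carries $\jmath_m$ to the canonical map.

\begin{lma}\label{lma:kill}
Let $P$ be a compact polyhedron, let $E$ have rank at least two with $\Gamma(P,E)=\emptyset$, and let $\varphi\colon P\to\R^3$ be continuous. Then there are a compact polyhedron $P'$, a map $p\colon P'\to P$, an integer $m\geq1$ and a map $h\colon P'\to\Omega_m$ such that $\Gamma(P',E)=\emptyset$ and
\[h(x)=\jmath_m\big(\varphi(p(x))/|\varphi(p(x))|\big)\quad\text{whenever }|\varphi(p(x))|\geq1/2.\]
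\end{lma}
\begin{proof}
Using a fine triangulation, write $P=P_+\cup P_-$ for subcomplexes such that $\varphi\neq0$ on $P_+$ and $|\varphi|<1/2$ on $P_-$. Choose a piecewise linear map $f\colon P_+\to V$ such that $\kappa\circ f$ is homotopic to the composition of $\varphi/|\varphi|$ with $\Sp^2\to Q\Sp^2$. Put
\[\widetilde P=\mathrm{graph}(f)\cup(P_-\times V)\subseteq P\times V.\]
The projection $p\colon\widetilde P\to P$ maps the two pieces and their intersection to $P_+$, $P_-$ and $P_+\cap P_-$. It is a homeomorphism in the first and third cases, and Lemma~\ref{lma:sections}(b) applies in the second. The section spaces over $\widetilde P$ and $P$ are the homotopy pullbacks of those over the pieces. They are therefore weakly equivalent, and $\Gamma(\widetilde P,E)=\emptyset$.

By Lemma~\ref{lma:sections}(c), there is a finite subcomplex $V'\subseteq V$ containing $f(P_+)$ such that $P'=\mathrm{graph}(f)\cup(P_-\times V')$ satisfies $\Gamma(P',E)=\emptyset$. By compactness, $\kappa(V')$ and the homotopy above lie in $\Omega^m\Sp^{m+2}$ for some $m\geq1$. The projection onto $V'$ thus yields a map $P'\to\Omega_m$.

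Over the open set $P\setminus P_-$, the space $P'$ is the graph of $f$, so there our map is homotopic to $\jmath_m\circ(\varphi/|\varphi|)\circ p$. This open set contains $\{|\varphi|\geq1/2\}$. Cutting off the homotopy with an Urysohn function gives $h$.
\end{proof}

\begin{prop}\label{prop:wid}
There is an obstructed, weakly infinite-dimensional compactum.
\end{prop}
\begin{proof}
We construct an inverse sequence of compact polyhedra $P_i$, integers $N_i$, and maps $P_i\to\RP^{N_i-1}$. Writing $L_i$ for the pullback of $L$, and $E_i=\bigoplus_{j\leq i}L_j^{\oplus r_j}$, we will have $\Gamma(P_i,E_i)=\emptyset$. Once $P_j$ is defined, we fix a dense sequence $(\varphi_{j,l})_l$ in $C(P_j,\R^3)$. Enumerate the pairs $(j,l)$ so that the $i$-th pair has $j<i$.

Start with a point $P_0$ and with $E_0=0$. Suppose that stage $i-1$ is complete, so that $r_i\geq2$ is determined. By parts (a) and (c) of Lemma~\ref{lma:sections}, there is $N_i$ with
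\[\Gamma\big(P_{i-1}\times\RP^{N_i-1},\,E_{i-1}\oplus L^{\oplus r_i}\big)=\emptyset.\]
Let $P_i$ be obtained by applying Lemma~\ref{lma:kill} to this polyhedron, this bundle, and the pullback of the $i$-th function $\varphi_{j,l}$. Set $X=\varprojlim P_i$.

\smallskip
\textbf{Claim 1:} \emph{$X$ is obstructed.}
Let $q_i\colon X\to\St_{N_i}$ be the rank one projection onto $L_i\subseteq\C^{N_i}$. A family as in Definition~\ref{df:obstructed} is a section of $E_n$ over $X$. If it had no zero, then by approximation and compactness $E_n$ would have a nowhere vanishing section over $P_i$ for some $i\geq n$. Since $E_n$ is a subbundle of $E_i$, this contradicts $\Gamma(P_i,E_i)=\emptyset$.

\smallskip
\textbf{Claim 2:} \emph{$X$ is weakly infinite-dimensional.}
Suppose not. By \eqref{eq:coinc}, there is $\varphi_0\colon X\to\Bl^3$ with the following property: for every $m$ there is $\chi\colon X\to\Bl^m$ such that every continuous map $X\to\Bl^3\times\Bl^m$ agrees with $(\varphi_0,\chi)$ at some point.

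The pullbacks of the functions $\varphi_{j,l}$ are dense in $C(X,\R^3)$. Choose one of them, say $\varphi$, with $|\varphi-\varphi_0|<1/4$. By construction, there are $m$ and $h\colon X\to\Omega_m$ with $h=\jmath_m\circ(\varphi/|\varphi|)$ wherever $|\varphi|\geq1/2$. Take $\chi$ for this $m$, and put $u(x)=h(x)(\chi(x))\in\Sp^{m+2}$. Let $g(x)$ be the point of the boundary of $\Bl^3\times\Bl^m$ which is a negative multiple of $u(x)$, and choose $x$ with $g(x)=(\varphi_0(x),\chi(x))$.

If $|\chi(x)|=1$, then $u(x)=(0,\chi(x))$. Otherwise $|\varphi_0(x)|=1$, and
\[u(x)=\Big(\sqrt{1-|\chi(x)|^2}\,\frac{\varphi(x)}{|\varphi(x)|},\ \chi(x)\Big).\]
In both cases, $u(x)$ has positive inner product with $(\varphi_0(x),\chi(x))=g(x)$. This contradicts the definition of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Combine Proposition~\ref{prop:construction} with Propositions~\ref{prop:sid} and~\ref{prop:wid}.
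\end{proof}

\end{document}
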